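\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the matching theorem for hyperfinite graphings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen, Kun and Sabok proved that a measurable perfect fractional matching of a bipartite graphing is a limit of convex combinations of measurable perfect matchings, provided that its support is hyperfinite and nowhere two-ended. We give a short, self-contained proof. We minimize the distance to integrality plus a generic linear cost, and show that the minimizer is integral. The argument needs no one-ended spanning trees, toasts or transfinite iteration.
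\end{abstract}
\maketitle

\section{Introduction}

A perfect fractional matching of a finite bipartite graph is a convex combination of perfect matchings. For \textit{graphings}, that is, Borel graphs preserving a probability measure, the measurable version of this fact fails. Laczkovich \cite{lacz} found a $2$-regular acyclic graphing with no measurable perfect matching, and Kun \cite{kun} found such graphings of higher degree. The former example is two-ended and the latter ones are not hyperfinite. Bowen, Kun and Sabok showed that rounding is possible once both features are excluded.

\begin{theorem}[{\cite[Theorem 1.1]{bks}}]\label{matching}
A hyperfinite one-ended bipartite graphing which carries an everywhere positive measurable perfect fractional matching has a measurable perfect matching.
\end{theorem}

The general form of their result \cite[Theorem 3.3]{bks} allows integrable vertex demands, edge capacities and infinite degrees, and it approximates the given fractional matching by convex combinations of integral ones. We prove this general form as Theorem \ref{fmatching}, with approximation in $L^1$. One strict inequality in the printed statement needs a correction for capacities larger than $1$; see Example \ref{example}.

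The theorem has been applied to factor of iid matchings and circle squaring \cite{bks}, and to matchings of Poisson processes \cite{timar.new}. Later work treats regular graphs with connected toasts \cite{bpz}, regular graphs without assumptions on ends \cite{bcw}, and the rounding of Borel flows with an error less than $3$ \cite{bks2}. We know of no proof of the general statement other than the original one.

That proof starts from an extreme point $\chi$ of the set of fractional matchings. Such a point is integral outside a union $L$ of bi-infinite paths, on which it equals $\frac12$. The measure of $L$ is then reduced by perturbations along cycles. The cycles come from connected toasts, which rest on the one-ended spanning trees of Tim\'ar \cite{timar} and of Conley, Gaboriau, Marks and Tucker-Drob \cite{cgmtd}, and from a further inductive construction when a component contains only one of the paths. The reduction is iterated transfinitely in a Wasserstein space of random fractional matchings.

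We keep four ideas from \cite{bks}: the description of extreme points, the distinction between one path and several, the gain from adding many cycles with random signs, and the use of shortest alternating paths to $L$. The simplification comes from three changes.

\begin{itemize}
\item There is no iteration. We take $\chi$ to minimize $\int\min(\sigma,1-\sigma)+\int w\sigma$ for a generic bounded $w$. Minimality gives a single inequality, \eqref{sharp}, which turns out to force $L$ to be null. The statement on convex hulls then follows from the Hahn--Banach theorem.
\item In components with several paths, the cycles come directly from the fact that a hyperfinite graphing cannot have three ends.
\item In components with one path, one family of long cycles suffices. It is selected by Vitali's covering argument, and the extremality of $\chi$ makes it unnecessary to balance cycles of opposite signs.
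\end{itemize}

The minimizer is supplied by an instance of Stegall's variational principle \cite{stegall}. We prove this instance directly, by a category argument in the manner of Ekeland and Lebourg \cite{el} with a quadratic perturbation as in Borwein and Preiss \cite{bp}. No result of \cite{bks} is assumed.

\subsection{Organization}
Section \ref{sec:notation} fixes notation. In Section \ref{sec:rounding} we state the general theorem and reduce it to capacity $1$. Section \ref{sec:polytope} produces the minimizer. Sections \ref{sec:several} and \ref{sec:one} show that it is integral, and Section \ref{sec:final} concludes. The Appendix recalls the proof of the classical bound on the number of ends.

\section{Notation and basics}\label{sec:notation}

A \textit{graphing} $G=(V,E)$ is a locally countable Borel graph on a standard probability space $(V,\nu)$ such that every Borel partial bijection moving points within their components preserves $\nu$. It is convenient to allow an edge to be doubled; two parallel edges form a cycle of length $2$. The graph is \textit{bipartite} if all its cycles are even. The bipartition need not be measurable.

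The edge measure $\mu(F)=\frac12\int\deg_F\,d\nu$ is $\sigma$-finite. For a function $\sigma$ on $E$ put $D\sigma(v)=\sum_{e\ni v}\sigma(e)$. This defines a bounded operator $D:L^1(\mu)\to L^1(\nu)$. Every null set lies in a null union of components. We discard such unions without comment, and in particular take all measurable functions to be Borel. Choices among countably many options are made in a Borel way, by the Lusin--Novikov theorem.

A graphing is \textit{hyperfinite} if its connectedness relation is a.e.\ the union of an increasing sequence $R_1\subseteq R_2\subseteq\cdots$ of Borel equivalence relations with finite classes. This property passes to Borel subgraphs. A \textit{ray} is a one-way infinite path and a \textit{line} is a two-way infinite path. The \textit{number of ends} of a connected graph is the supremum, over finite vertex sets $F$, of the number of components that contain a ray after $F$ is deleted. A graphing is \textit{nowhere two-ended} if its two-ended components form a null set.

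We use the following standard facts.

\begin{itemize}
\item \textit{Mass transport.} If vertices send nonnegative mass within their components by a Borel rule, then the mass sent and the mass received have the same integral.
\item \textit{Recurrence.} Given a Borel union of disjoint lines and a Borel set of vertices or edges, a.e.\ line that meets the set does so infinitely often in both directions. Otherwise a whole line could send its mass to the one or two outermost elements.
\item \textit{Maximal families} \cite[Lemma 7.3]{km}. A Borel family of finite vertex sets, each inside one component, has a Borel maximal subfamily of pairwise disjoint sets. Such a subfamily meets every component that the original family meets.
\end{itemize}

\begin{lemma}[\cite{adams,jkl}]\label{ends}
Almost every component of a hyperfinite graphing has at most two ends.
\end{lemma}

A \textit{circuit} on an even cycle is a function that alternates between $1$ and $-1$ along the cycle and vanishes on all other edges. Every circuit $\zeta$ satisfies $D\zeta=0$.

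\section{Rounding fractional matchings}\label{sec:rounding}

Let $f:V\to\mathbb N$ and $c:E\to\mathbb N$. A \textit{perfect fractional $f$-matching bounded by $c$} is a function $\tau$ on $E$ with $0\le\tau\le c$ and $D\tau=f$. If it is integer-valued, we drop the word ``fractional''. Its \textit{support} $\supp(\tau,c)$ is the spanning subgraph formed by the edges with $0<\tau<c$.

\begin{theorem}\label{fmatching}
Let $G$ be a bipartite graphing, $f:V\to\mathbb N$ integrable and $c:E\to\mathbb N$ measurable. Let $\tau$ be a measurable perfect fractional $f$-matching bounded by $c$ whose support is hyperfinite and nowhere two-ended. Let $M$ be the set of measurable perfect $f$-matchings $\sigma$ bounded by $c$ such that
\begin{itemize}
\item $|\sigma-\tau|\le1$ on those edges of the support where $\tau$ is an integer,
\item $|\sigma-\tau|<1$ on all other edges.
\end{itemize}
Then $\tau$ lies in the $L^1(\mu)$-closure of the convex hull of $M$. In particular, $M$ is nonempty and $\tau$ is an a.e.\ limit of convex combinations of elements of $M$.
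\end{theorem}

Theorem \ref{matching} is the case $f=c=1$. Indeed, if $\tau$ is everywhere positive, then an edge with $\tau=1$ would form a whole component, so the support is all of $G$.

There are no edges of the first kind when $c=1$, or when $c=\lceil\tau\rceil$. Hence $|\sigma-\tau|<1$ can be achieved everywhere whenever the edges with $\tau\notin\mathbb Z$ form a hyperfinite, nowhere two-ended graph. This is the case treated in \cite{bks}, after the reduction in their Remark 3.6. The statement of \cite[Theorem 3.3]{bks} asks for strict inequality on edges of the first kind too, but this is not possible in general.

\begin{example}\label{example}
Let $1,\alpha,\beta$ be rationally independent, and join each $x\in\mathbb R/\mathbb Z$ to $x\pm\alpha$ and $x\pm\beta$. This graphing is hyperfinite and its components are square grids. Take $c=2$ and $f=3$, and let $\tau$ be $\frac12$ on the $\alpha$-edges and $1$ on the $\beta$-edges. The support is the whole graph. A measurable perfect $f$-matching $\sigma$ with $|\sigma-\tau|<1$ equals $1$ on the $\beta$-edges, so it induces a perfect matching on the $\alpha$-edges. The set of points $x$ matched to $x+\alpha$ then has measure $\frac12$ and is invariant under the ergodic rotation by $2\alpha$, which is impossible.
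\end{example}

Theorem \ref{fmatching} reduces to the following case.

\begin{prop}\label{reduced}
Let $G$ be a hyperfinite, nowhere two-ended bipartite graphing. Let $\tau:E\to(0,1)$ be measurable, with $f=D\tau$ integer-valued and integrable. Then $\tau$ lies in the $L^1(\mu)$-closed convex hull of the measurable functions $\sigma:E\to\{0,1\}$ with $D\sigma=f$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{fmatching} from Proposition \ref{reduced}]
We define a graphing $G'$ with weights $\tau'$, and a function $b:E\to\mathbb N$, as follows.
\begin{itemize}
\item If $e$ is outside the support, delete it and put $b(e)=\tau(e)$.
\item If $\tau(e)\notin\mathbb Z$, put $b(e)=\lfloor\tau(e)\rfloor$ and keep $e$ with weight $\tau(e)-b(e)$.
\item Otherwise, put $b(e)=\tau(e)-1$ and replace $e$ by two parallel edges of weight $\frac12$.
\end{itemize}
Then $D\tau'=f-Db$, so Proposition \ref{reduced} applies to $G'$ and $\tau'$. Map a function $\sigma'$ on $E(G')$ to the function whose value at $e$ is $b(e)$ plus the sum of $\sigma'$ over the copies of $e$. This map is affine and $L^1$-continuous. It takes $\tau'$ to $\tau$, and it takes the $\{0,1\}$-valued functions with $D\sigma'=D\tau'$ into $M$.
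\end{proof}

From now on $G$, $\tau$ and $f$ are as in Proposition \ref{reduced}.

\section{Minimizing over the matching polytope}\label{sec:polytope}

Consider the nonempty closed convex set
\[
P=\{\sigma\in L^1(\mu): 0\le\sigma\le1,\ D\sigma=f\}.
\]
Every $\sigma\in P$ satisfies $\|\sigma\|_2^2\le\|\sigma\|_1=m$, where $m=\frac12\|f\|_1$. For $w\in L^\infty(\mu)$ define a concave, $L^1$-continuous function on $P$ by
\[
\Phi_w(\sigma)=\int\min(\sigma,1-\sigma)\,d\mu+\int w\sigma\,d\mu.
\]

\begin{lemma}\label{variational}
For a dense set of $w\in L^\infty(\mu)$, the function $\Phi_w$ has a unique minimizer on $P$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $U_\delta$ be the set of those $w$ for which there are $\alpha>0$, $\rho\in P$ and a set $Z\subseteq E$ of finite measure such that every $\sigma\in P$ with $\Phi_w(\sigma)<\inf\Phi_w+\alpha$ satisfies
\begin{equation}\label{slice}
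\|\sigma-\rho\|_2^2+\int_{E\setminus Z}\sigma\,d\mu<\delta.
\end{equation}
The set $U_\delta$ is open, because $|\Phi_w-\Phi_{w'}|\le m\|w-w'\|_\infty$.

To see that it is dense, fix $w$ and $\varepsilon>0$, and put $Q(\sigma)=\Phi_w(\sigma)-\varepsilon\|\sigma\|_2^2$. Choose $\rho\in P$ with $Q(\rho)<\inf Q+\varepsilon\delta/3$, and then $Z$ of finite measure with $\int_{E\setminus Z}\rho\,d\mu<\delta/3$. The function $w'=w-2\varepsilon\rho+\varepsilon1_{E\setminus Z}$ is within $2\varepsilon$ of $w$, and
\[
\Phi_{w'}(\sigma)+\varepsilon\|\rho\|_2^2=Q(\sigma)+\varepsilon\Big(\|\sigma-\rho\|_2^2+\int_{E\setminus Z}\sigma\,d\mu\Big).
\]
At $\sigma=\rho$ the right side is less than $\inf Q+2\varepsilon\delta/3$. So it is less than $\inf Q+\varepsilon\delta$ whenever $\Phi_{w'}(\sigma)<\inf\Phi_{w'}+\varepsilon\delta/3$, and this gives \eqref{slice}. Thus $w'\in U_\delta$.

By Baire's theorem, $\bigcap_nU_{1/n}$ is dense. For $w$ in this set, \eqref{slice} shows that every minimizing sequence $(\sigma_j)$ is Cauchy in $L^2$. It also shows that for each $\delta=1/n$ there is $Z$ of finite measure with $\|\sigma_i-\sigma_j\|_1\le\mu(Z)^{1/2}\|\sigma_i-\sigma_j\|_2+2\delta$ for large $i,j$. So every minimizing sequence converges in $L^1$, and hence a minimizer exists and is unique.
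\end{proof}

Fix such a $w$ and let $\chi$ be the minimizer. By concavity and uniqueness, $\chi$ is an extreme point of $P$. Let $L$ be the set of edges with $0<\chi<1$, and let $V(L)$ be the set of their endpoints. Our aim is to show that $\mu(L)=0$. The next lemma is \cite[Lemma 4.2]{bks}.

\begin{lemma}\label{extreme}
Up to a null set, $L$ is a vertex-disjoint union of lines and $\chi=\frac12$ on $L$.
\end{lemma}

\begin{proof}
Write $s=\min(\chi,1-\chi)$. If $|\varphi|\le s$ and $D\varphi=0$, then $\chi\pm\varphi\in P$, so $\varphi=0$ a.e.

First take a maximal family of disjoint cycles in $L$, and let $\varphi$ be a circuit on each of them, multiplied by the minimum of $s$ on that cycle. Since $\varphi=0$ a.e., $L$ is a.e.\ a forest. It has no leaves, as $f$ is integer-valued. A vertex of degree at least $3$ would therefore give three ends, so by Lemma \ref{ends} the components of $L$ are lines.

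The values of $\chi$ on consecutive edges of a line add up to $1$. Hence $\varphi=(\chi-\frac12)s$ satisfies $D\varphi=0$ and $|\varphi|\le s$, and so $\chi=\frac12$ on $L$.
\end{proof}

In particular, $\mu(L)\le1$. Apart from extremality, the following inequality is all that we will use about $\chi$.

\begin{lemma}\label{inequality}
There is $g\in L^\infty(\mu)$ such that
\begin{equation}\label{sharp}
\int_L|\sigma-\chi|\,d\mu\le\int g\,(\sigma-\chi)\,d\mu\qquad\text{for every }\sigma\in P.
\end{equation}
\end{lemma}

\begin{proof}
The difference $\min(\sigma,1-\sigma)-\min(\chi,1-\chi)$ equals $-|\sigma-\chi|$ on $L$. Outside $L$ it is at most $|\sigma-\chi|=(1-2\chi)(\sigma-\chi)$. As $1-2\chi$ vanishes on $L$, the inequality $\Phi_w(\sigma)\ge\Phi_w(\chi)$ gives \eqref{sharp} with $g=w+1-2\chi$.
\end{proof}

\section{Components with several lines}\label{sec:several}

In this section we add up $k$ random families of circuits that overlap only on $L$. Their sum is bounded by $1$ outside $L$, but has size about $\sqrt k$ on a fixed part of $L$. This will contradict \eqref{sharp}.

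\begin{prop}\label{several}
Almost every component of $G$ contains at most one line of $L$.
\end{prop}

\begin{proof}
Suppose not. A \textit{link} is a path which joins two different lines of $L$ and has no inner vertex in $V(L)$. Every component with two lines contains a link. Since $0<\tau<1$, there is $\theta\in(0,\frac12]$ such that the links on which $\theta\le\tau\le1-\theta$ meet a non-null set of components. Take a maximal family of vertex-disjoint links of this kind. Choose one endpoint of each as its \textit{start}, and let $L_0$ be the union of the lines containing a start. Then $\mu(L_0)>0$, and by recurrence each line of $L_0$ contains infinitely many starts.

Fix $k\ge1$. Take a maximal family of disjoint $k$-element sets of starts, each set lying on one line, and number the elements of each set from $1$ to $k$. Let $G_i$ consist of $L$ and the links whose start has number $i$. Every line of $L_0$ contains a start with number $i$.

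\begin{claim}\label{bridges}
For each $i$, a.e.\ edge of $L_0$ lies on a cycle of $G_i$.
\end{claim}

\begin{proof}
Suppose that a line of $L_0$ contains a bridge of $G_i$. By recurrence it contains bridges $e$ and $e'$ with a start numbered $i$ between them. Removing $e$ and $e'$ splits their component of $G_i$ into three parts. Two parts contain the tails of the line. The third contains the link from that start, and hence another line. So this component has at least three ends, and Lemma \ref{ends} applies to $G_i$.
\end{proof}

Let $R_n$ be the finite equivalence relations witnessing hyperfiniteness. Let $L_1$ be the set of edges of $L_0$ which, for every $i\le k$, lie on a cycle of $G_i$ contained in one $R_n$-class. By the claim, we can fix $n$ so that $\mu(L_1)\ge\mu(L_0)/2$.

Consider one $R_n$-class $K$. Independently for each $i$, choose uniformly at random a set of edges of $G_i$ inside $K$ in which all degrees are even. These sets form a vector space over $\mathbb F_2$, so an edge lying on a cycle of $G_i$ inside $K$ is chosen with probability $\frac12$. Split the chosen set into edge-disjoint cycles, put a circuit with a uniformly random sign on each, and let $\zeta_i$ be the sum of these circuits. For an edge $e\in L_1$ inside $K$, the variables $\zeta_1(e),\dots,\zeta_k(e)$ are independent and take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Thus $a_k=\mathbb E|\sum_i\zeta_i(e)|$ depends only on $k$, and $a_k\to\infty$ by the central limit theorem.

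In each class choose one of the finitely many outcomes for which $\varphi=\sum_i\zeta_i$ satisfies $\sum_e|\varphi(e)|\ge\sum_ea_k$, where $e$ ranges over the edges of $L_1$ inside the class. Put $\varphi=0$ on edges between classes. We obtain a Borel function $\varphi$ with $D\varphi=0$ and
\begin{equation}\label{large}
\int_L|\varphi|\,d\mu\ge a_k\,\mu(L_0)/2.
\end{equation}
Moreover, $|\varphi|\le k$ on $L$, $|\varphi|\le1$ on the chosen links, and $\varphi=0$ elsewhere.

Both functions
\[
\sigma_\pm=\chi+\frac{\tau-\chi\pm\theta\varphi}{k+1}
\]
belong to $P$. Indeed, on $L$ they differ from $\frac12$ by at most $\frac12$, and outside $L$ they are convex combinations of $\chi$ and $\tau\pm\theta\varphi\in[0,1]$. Add the inequalities \eqref{sharp} for $\sigma_+$ and $\sigma_-$, and use $|x+y|+|x-y|\ge2|y|$. This gives
\[
\theta\int_L|\varphi|\,d\mu\le\int g\,(\tau-\chi)\,d\mu.
\]
Since $\theta$, $L_0$ and the right side do not depend on $k$, this contradicts \eqref{large} for large $k$.
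\end{proof}

\section{Components with one line}\label{sec:one}

Here we close long intervals of the line into cycles, using paths along which $\chi$ itself leaves room for a change.

\begin{prop}\label{one}
The set $L$ is null.
\end{prop}

Suppose that $\mu(L)>0$. In this section we consider only the components that meet $L$, and all perturbations vanish on the other components. By Proposition \ref{several}, each component under consideration contains exactly one line of $L$.

A walk is \textit{alternating} if the values of $\chi$ on its edges alternate between $0$ and $1$. For $i\in\{0,1\}$, an \textit{$i$-walk} is an alternating walk that ends in $V(L)$ and either has length zero or begins with an edge of value $i$. The first claim is a form of \cite[Claim 7.4]{bks}.

\begin{claim}\label{reach}
Almost every vertex is the beginning of both a $0$-walk and a $1$-walk.
\end{claim}

\begin{proof}
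Let $A_i$ be the set of vertices at which no $i$-walk begins. It is disjoint from $V(L)$, and every edge of value $i$ at a vertex of $A_i$ leads to $A_{1-i}$. For $v\notin V(L)$, the equality $D\tau=D\chi$ lets us define
\[
d(v)=\sum_{e\ni v,\ \chi(e)=0}|\tau(e)-\chi(e)|=\sum_{e\ni v,\ \chi(e)=1}|\tau(e)-\chi(e)|,
\]
and $d(v)\le f(v)$. Let each vertex of $A_i$ send mass $|\tau(e)-\chi(e)|>0$ along each of its edges $e$ of value $i$. All this mass arrives in $A_{1-i}$, where a vertex $u$ receives at most $d(u)$. Hence $\int_{A_i}d\,d\nu\le\int_{A_{1-i}}d\,d\nu<\infty$.

This holds for both $i$, so there is equality. Therefore, at a.e.\ vertex of $A_{1-i}$, the edges of value $i$ lead to $A_i$, just as those of value $1-i$ do. So $A_0\cup A_1$ is a.e.\ a union of components. As it misses $V(L)$, it is null.
\end{proof}

For each $v\notin V(L)$ and each $i$, select the first edge of a shortest $i$-walk from $v$. Following the selected edges, with $i$ alternating, gives an $i$-walk $p_i(v)$ from $v$ to a vertex $r_i(v)\in V(L)$. For $v\in V(L)$, let $p_i(v)$ have length zero and put $r_i(v)=v$. For $x\in V(L)$ define
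\[
B(x)=r_0^{-1}(x)\cup r_1^{-1}(x).
\]
By construction, $p_i(v)$ stays inside $B(r_i(v))$, and $B(x)\cap V(L)=\{x\}$. Every vertex lies in at most two of the sets $B(x)$, so mass transport gives
\begin{equation}\label{cells}
\int_{V(L)}|B(x)|\,d\nu(x)\le2.
\end{equation}
In particular, we may assume that all the sets $B(x)$ are finite.

A \textit{chord} is an alternating path between distinct vertices $x,y\in V(L)$ that stays inside $B(x)\cup B(y)$. Its \textit{span} is the interval of the line between $x$ and $y$. Any alternating walk from $x$ to $y$ inside $B(x)\cup B(y)$ contains a chord from $x$ to $y$: closed subwalks have even length, so erasing them preserves alternation.

\begin{claim}\label{long}
For every $N$, a.e.\ edge of $L$ lies in a span of length greater than $N$.
\end{claim}

\begin{proof}
Suppose that $e\in L$ lies in no such span. It divides its line into two sides. Let $F$ be the union of the sets $B(x)$ over the vertices $x$ within distance $N$ of $e$ along the line. This is a finite set. We work in the component of $e$.

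If $v\notin F$, then $r_0(v)$ and $r_1(v)$ are on the same side. Otherwise $p_0(v)$ reversed and followed by $p_1(v)$ would contain a chord whose span contains $e$ and is longer than $N$. Call this the side of $v$.

Adjacent vertices $u,v\notin F$ have the same side. This is clear if they are joined by an edge of $L$. If they are joined by an edge of value $i$, apply the same argument to the alternating walk formed by $p_{1-i}(u)$ reversed, that edge, and $p_{1-i}(v)$.

Hence $F$ separates the two tails of the line, and the component has at least two ends. By Lemma \ref{ends} and the assumption on $G$, such components form a null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Fix $N$. By Claim \ref{long} there is $N'$ such that the spans with length in $(N,N']$ cover at least half of the measure of $L$. Going through these lengths in decreasing order, add at each step a maximal family of spans of that length which are vertex-disjoint from each other and from those already chosen. Every span with length in $(N,N']$ meets a chosen span that is at least as long, so it lies in the concentric interval of three times the length of the latter. The chosen spans therefore cover edges of measure at least $\mu(L)/6$.

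For each chosen span pick a chord with that span. Together they form an even cycle. Take the circuit on this cycle that agrees with $1-2\chi$ on the chord, and let $\varphi_N$ be the sum of all these circuits. Then $D\varphi_N=0$, $|\varphi_N|\le1$ on $L$, and
\begin{equation}\label{cover}
\int_L|\varphi_N|\,d\mu\ge\mu(L)/6.
\end{equation}
A chord through a vertex $v$ has $r_0(v)$ or $r_1(v)$ as an endpoint, so every edge lies on at most two chosen chords. Consequently $\chi+\frac12\varphi_N\in P$.

The set $X_N$ of endpoints of the chosen spans has measure at most $2/N$. A chord from $x$ to $y$ has fewer than $|B(x)|+|B(y)|$ edges. So by mass transport and \eqref{cells},
\[
\int_{E\setminus L}|\varphi_N|\,d\mu\le\int_{X_N}|B(x)|\,d\nu(x)\longrightarrow0\qquad(N\to\infty).
\]
The restrictions of $\varphi_N$ to $L$ have a weakly convergent subsequence in $L^2(L)$, and $\mu(L)<\infty$. Along this subsequence, $\varphi_N$ thus converges weakly in $L^1(\mu)$ to a function $\varphi$ that vanishes outside $L$ and satisfies $|\varphi|\le1$ and $D\varphi=0$. Then $\chi\pm\frac12\varphi\in P$, so $\varphi=0$ by extremality. Now \eqref{cover} and \eqref{sharp} give, along the subsequence,
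\[
\mu(L)/6\le\int_L|\varphi_N|\,d\mu\le\int g\,\varphi_N\,d\mu\longrightarrow0,
\]
which is a contradiction.
\end{proof}

\section{Proof of the rounding theorem}\label{sec:final}

\begin{proof}[Proof of Proposition \ref{reduced}]
Let $M_0$ be the set of $\{0,1\}$-valued elements of $P$, and suppose that $\tau$ is not in its closed convex hull. By the Hahn--Banach theorem and rescaling, there is $w_0\in L^\infty(\mu)$ such that
\[
\int w_0\sigma\,d\mu>\int w_0\tau\,d\mu+3m\qquad\text{for all }\sigma\in M_0.
\]
(If $M_0$ is empty, take $w_0=0$.) By Lemma \ref{variational}, there is $w$ with $\|w-w_0\|_\infty\le1$ for which $\Phi_w$ has a unique minimizer $\chi$. By Proposition \ref{one}, $\chi\in M_0$. However,
\[
\int w_0\chi\,d\mu\le\Phi_w(\chi)+m\le\Phi_w(\tau)+m\le\int w_0\tau\,d\mu+3m.
\]
This contradiction proves Proposition \ref{reduced}, and with it Theorems \ref{fmatching} and \ref{matching}.
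\end{proof}

\section{Appendix}

Lemma \ref{ends} is classical. For completeness we prove it for locally countable graphings, by the counting argument of Burton and Keane \cite{bk}.

\begin{proof}[Proof of Lemma \ref{ends}]
Call a finite connected vertex set a \textit{fork} if deleting it from its component leaves at least three components containing rays. Every component with more than two ends contains a fork. Let $\mathcal F$ be a maximal family of disjoint forks, mark one vertex in each member, and suppose that the marked vertices have positive measure.

In the components that meet $\mathcal F$, let each vertex send unit mass to the marked vertex of a nearest member. If deleting $F\in\mathcal F$ from its component left an infinite component containing no member, then $F$ would receive infinite mass. So a.e.\ $F\in\mathcal F$ separates three other members from each other. Call $F$ \textit{$n$-branching} if one $R_n$-class contains $F$ and three such members. Then a.e.\ member is $n$-branching for all large $n$.

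Given an $R_n$-class, contract each member contained in it to a point, and take a minimal subtree of the contracted graph containing these points. Its leaves are members, and the $n$-branching members of the class have degree at least $3$ in it. A finite tree has at least as many leaves as vertices of degree at least $3$. So at most half of the members contained in the class are $n$-branching. By mass transport, the $n$-branching members carry at most half of the measure of the marked vertices. This is a contradiction for large $n$.
\end{proof}

\end{document}
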